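\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bV}{\mathbb V}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\e}{\epsilon}
\newcommand{\w}{\omega}
\newcommand{\G}{\Gamma}
\newcommand{\Xbar}{{\overline{X}}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ol}{\overline}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Gr{\operatorname{Gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Split Loci of Real Biextensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
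A theorem of Hain gives two conditions on the monodromy of a unipotent real biextension, each meant to ensure that its general fiber does not split. We give a short proof that rests on linear algebra and the identity theorem. One of the two conditions needs a correction: non-abelian monodromy is not enough, as we show by example, and one should ask for a commutator whose $(-1,-1)$ component is non-zero. We also show that no weaker condition on the monodromy than ours gives the conclusion.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $V$ is a {\em real biextension}, that is, a real mixed Hodge structure (MHS) with weight graded quotients
$$
\Gr^W_0 V = \R(0),\quad \Gr^W_{-1} V = B,\quad \Gr^W_{-2} V = W_{-2}V = C.
$$
It {\em splits} if it is isomorphic to $\R(0)\oplus B\oplus C$. Denote the projection $V\to\R$ by $\e$. Each $c\in C$ determines a {\em translation}
$$
\tau_c : v \mapsto v + \e(v)c
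$$
of $V$. We call the Hodge component $c^{-1,-1}$ of $c$ the {\em $(-1,-1)$ component} of $\tau_c$.

Now suppose that $X=\Xbar-D$, where $\Xbar$ is a connected projective manifold and $D$ is a normal crossing divisor, possibly empty. A {\em unipotent real biextension} over $X$ is an admissible variation $\bV$ of real biextensions whose weight graded quotients are constant variations. Its {\em split locus} $\Sigma$ is the set of points of $X$ over which the fiber splits.

Every commutator in the monodromy group $\G$ of $\bV$ is a translation. Indeed, if $M$ and $N$ lower weights, then the commutator of $1+M$ and $1+N$ is $1+[M,N]$, and $[M,N]$ kills $W_{-1}V$ and takes values in $C$.

\begin{bigtheorem}
\label{thm:main}
The split locus of a unipotent real biextension $\bV$ over a quasi-projective manifold $X$ is a nowhere dense real analytic subvariety of $X$ in each of the following cases:
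\begin{enumerate}

\item some commutator in $\G$ has non-zero $(-1,-1)$ component;

\item the local monodromy about some component of $D$ is non-trivial.

\end{enumerate}
Case (2) occurs whenever $\G$ is abelian and $\Gr^W_{-2}H_1(X)$ acts non-trivially on a fiber.
\end{bigtheorem}

This is the main result of Hain's paper \cite[Thm.~1]{hain:periods}, with one necessary correction. His second case is the last sentence of Theorem~\ref{thm:main}, and is obtained exactly as he states it. In his first case he assumes only that $\G$ is non-abelian. That is equivalent to (1) when $C$ has type $(-1,-1)$, as it does for the biextensions that compute archimedean heights \cite{hain:biext}. For general $C$, however, {\em the first case is false as printed}. In Section~\ref{sec:example} we construct, over each compact curve of genus at least 2, a unipotent real biextension with non-abelian monodromy all of whose fibers split.

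Theorem~\ref{thm:main} covers every case in which the argument of \cite{hain:periods} applies (Remark~\ref{rem:gap}). The next result settles all the remaining cases and shows that the hypotheses on the monodromy cannot be weakened.

\begin{bigtheorem}
\label{thm:converse}
If $\bV$ satisfies neither (1) nor (2), then $\Sigma$ is either empty or all of $X$. Moreover, there is a unipotent real biextension with the same local system, weight filtration and graded Hodge structures as $\bV$, all of whose fibers split.
\end{bigtheorem}

\subsection{Overview}

The obstruction to splitting a real biextension is its period, an element of $C^{-1,-1}$ obtained by comparing the Hodge filtration with its complex conjugate. The idea is to make the same comparison between the Hodge filtration at one point $x$ of the universal covering of $X$ and the conjugate filtration at a second point $y$. The result $P(x,y)$ is holomorphic in $x$ and anti-holomorphic in $y$. So if it vanishes on an open subset of the diagonal, it vanishes everywhere. But if a deck transformation $\gamma$ has monodromy $\tau_c$, then
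$$
P(\gamma x,y) - P(x,y) = c^{-1,-1}.
$$
Each of (1) and (2) supplies a $\gamma$ for which the right-hand side is non-zero.

The function $P$ is defined in Section~\ref{sec:period}, local monodromy is discussed in Section~\ref{sec:local}, and the proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:proof}. The last two sections concern only the sharpness of the hypotheses.

The proof in \cite{hain:periods} proceeds by finding a formula for the period. It treats the truncated path torsors of $X$ first, using iterated integrals and Green currents. It then shows that their period maps are non-degenerate by a Lefschetz reduction to curves, and passes to a general $\bV$ by means of the classification of unipotent variations in \cite{hain-zucker}. None of these steps is needed here.

\begin{remark}
The ingredients have well known sources. Up to normalization, $P(x,x)$ is the period of \cite{hain:biext} and \cite[\S2]{hain:periods}, which is a special case of Deligne's invariant $\delta$, \cite[(2.20)]{cks}. Its behaviour under translations is recorded in \cite[Lem.~42]{brosnan-pearlstein}. Treating the Hodge filtration and its conjugate as independent goes back to Deligne \cite[\S1.2]{deligne:h2}. Extending a real analytic function off the diagonal is the classical device of polarization, which underlies Calabi's diastasis \cite{calabi}. Hain uses a local form of it, for sums of squares on a disk, in \cite[Lem.~9.2]{hain:periods}. The simplification comes from polarizing the period itself, globally, and letting the monodromy act on just one of the two variables.
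\end{remark}

\subsection{A note to the reader}

The proofs use no result of \cite{hain:periods}. For Theorem~\ref{thm:main} one needs the definition of admissibility and the description of the weight filtration of $H_1(X)$. Both are recalled in Section~\ref{sec:local} and are used only in case (2).

\subsection{Conventions}

The spaces $V$, $B$ and $C$ are real. A subscript $\C$ denotes complexification and a bar over a vector, map or subspace denotes complex conjugation. We extend $\e$ linearly to $V_\C$, so that $\tau_c \in \Aut V_\C$ is defined for all $c\in C_\C$.

\section{The period of a pair of Hodge filtrations}
\label{sec:period}

Fix $V$, its weight filtration and the Hodge structures $\R(0)$, $B$ and $C$. By a {\em Hodge filtration} we mean a decreasing filtration of $V_\C$ that induces the given Hodge filtrations on these three graded quotients. Set $U = W_{-1}V_\C$.

Since $B$ and $C$ have weights $-1$ and $-2$,
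\begin{equation}
\label{eqn:graded}
B_\C = F^0B \oplus \ol{F^0B} \quad\text{and}\quad C_\C = F^0C \oplus \ol{F^0C} \oplus C^{-1,-1}.
\end{equation}
It follows that, for any two Hodge filtrations $F$ and $G$,
\begin{equation}
\label{eqn:decomp}
U = F^0U \oplus \ol{G^0U} \oplus C^{-1,-1}.
\end{equation}
Indeed, the sum map from the right-hand side to $U$ preserves $W_\bullet$, and (\ref{eqn:graded}) says that it is an isomorphism on $\Gr^W_{-1}$ and $\Gr^W_{-2}$.

Choose $e_F\in F^0$ and $e_G \in G^0$ with $\e(e_F)=\e(e_G)=1$. Define the {\em period}
$$
P(F,G) \in C^{-1,-1}
$$
to be the third component of $e_F - \ol{e_G} \in U$ in (\ref{eqn:decomp}). Other choices of $e_F$ and $e_G$ change only the first two components.

\begin{proposition}
\label{prop:period}
Suppose that $F$ and $G$ are Hodge filtrations.
\begin{enumerate}[(a)]

\item If $g$ is a real automorphism of $(V,W_\bullet)$ that acts trivially on $\Gr^W_\bullet V$, then $P(gF,gG)=P(F,G)$.

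\item If $c\in C_\C$, then $P(\tau_c F,G) = P(F,G) + c^{-1,-1}$.

\item The biextension $(V,W_\bullet,F)$ splits if and only if $P(F,F)=0$.

\end{enumerate}
\end{proposition}

\begin{proof}
In (a), $g$ carries the construction for $(F,G)$ to that for $(gF,gG)$ and fixes $C^{-1,-1}$ pointwise. In (b), $\tau_c$ is the identity on $U$. So replacing $F$ by $\tau_cF$ leaves (\ref{eqn:decomp}) unchanged and replaces $e_F$ by $e_F+c$. By (\ref{eqn:graded}), the third component of $c$ is $c^{-1,-1}$.

If $V$ splits, we can take $e_F$ to be real, so that $P(F,F)=0$. Conversely, if $P(F,F)=0$, then $e_F-\ol{e_F} = u + \ol{v}$ with $u,v\in F^0U$. The vector $e_F-u = \ol{e_F+v}$ lies in $F^0\cap\ol{F^0}$. Its real part $e$ therefore lies in $F^0$, and $\e(e)=1$. Thus $V=\R e\oplus W_{-1}V$ as a real MHS.

It remains to recall why $W_{-1}V$ always splits. Choose a section $s_F$ of $U\to B_\C$ that preserves $F$ and a section $s_\R$ that is real. Since $\Hom(B,C)$ has weight $-1$, we can write $s_F-s_\R = f+\ol{h}$ with $f,h\in F^0\Hom(B,C)$. The section $s_F-f+h = s_\R+h+\ol{h}$ is real and preserves $F$.
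\end{proof}

\section{Local monodromy}
\label{sec:local}

The two lemmas in this section are standard. Admissibility of $\bV$ means that the following conditions hold. (See \cite[\S1]{hain-zucker}, where such variations are called ``good''.)
\begin{enumerate}[(i)]

\item The Hodge bundles extend to holomorphic sub-bundles of Deligne's canonical extension of $\bV\otimes\mathcal{O}_X$ to $\Xbar$, and these induce the constant Hodge filtration on each weight graded quotient.

\item The logarithm $N$ of the local monodromy about each component of $D$ has a weight filtration relative to $W_\bullet$.

\end{enumerate}
As $N$ acts trivially on $\Gr^W_\bullet V$, the relative weight filtration can only be $W_\bullet$ itself. So (ii) says that $NW_k\subseteq W_{k-2}$ for all $k$.

\begin{lemma}
\label{lem:local}
The local monodromy about a component of $D$ is a translation $\tau_c$ with $c\in C^{-1,-1}$.
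\end{lemma}

\begin{proof}
By (ii), there is a $c\in C$ such that $Nv=\e(v)c$ for all $v$. So the local monodromy is $\exp N = \tau_c$. Restrict to a small disk, with coordinate $t$, that meets the component transversally at $t=0$ and is otherwise contained in $X$. In the standard trivialization of the canonical extension over this disk, the fiber is $V_\C$, the weight filtration and $\e$ are constant, and
$$
\nabla = d \pm \frac{N}{2\pi i}\,\frac{dt}{t},
$$
the sign depending on conventions. By (i), there is a holomorphic section $e(t)\in F^0_t$ near $t=0$ with $\e(e(t))=1$. Griffiths transversality gives
$$
te'(t) \pm c/(2\pi i) \in F^{-1}_t
$$
when $t\neq 0$. Letting $t\to 0$ and using (i), we see that $c\in F^{-1}C$. Since $c$ is real, it lies in $F^{-1}C\cap\ol{F^{-1}C} = C^{-1,-1}$.
\end{proof}

\begin{lemma}
\label{lem:loops}
The classes of small loops about the components of $D$ span $\Gr^W_{-2}H_1(X;\Q)$.
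\end{lemma}

\begin{proof}
The weights of $H^1(X;\Q)$ lie in $\{1,2\}$, and $W_1H^1(X;\Q)$ is the image of $H^1(\Xbar;\Q)$, \cite[\S3.2]{deligne:h2}. Dually, $\Gr^W_{-2}H_1(X;\Q)$ is the kernel of $H_1(X;\Q)\to H_1(\Xbar;\Q)$. A cycle in this kernel bounds a 2-chain in $\Xbar$ that meets $D$ transversally at finitely many smooth points. Removing a small disk about each of them gives the result.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

The last sentence of the theorem follows from Lemma~\ref{lem:loops}. In both cases of the theorem, $\G$ contains a translation $\tau_c$ with $c^{-1,-1}\neq 0$. In case (1) this is the hypothesis, and in case (2) it follows from Lemma~\ref{lem:local}.

Let $Y$ be the universal covering of $X$ and $Y^-$ the same manifold with the conjugate complex structure. The pullback of $\bV$ to $Y$ is a constant local system with fiber $V$. It carries a holomorphic family $F_y$, $y\in Y$, of Hodge filtrations in the sense of Section~\ref{sec:period}. For each deck transformation $\gamma$ we have $F_{\gamma y} = \rho(\gamma)F_y$, where $\rho$ is the monodromy representation. Set
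$$
P(x,y) = P(F_x,F_y).
$$
Since $\e$ is non-zero on each $F_y^0$, the spaces $F^0_yU$ form a holomorphic bundle and, locally, $e_{F_y}$ can be chosen to be holomorphic in $y$. So the summands of (\ref{eqn:decomp}) and the vector $e_{F_x}-\ol{e_{F_y}}$ vary holomorphically with $(x,y)\in Y\times Y^-$. By Cramer's rule, $P$ is holomorphic on $Y\times Y^-$.

By Proposition~\ref{prop:period}(a), the real analytic function $P(y,y)$ descends to a function
$$
\Psi : X \to C^{-1,-1}.
$$
By Proposition~\ref{prop:period}(c), its zero set is $\Sigma$. Thus $\Sigma$ is a closed real analytic subvariety of $X$.

Suppose that $\Sigma$ has an interior point. In holomorphic coordinates centered at a point of $Y$ above it,
$$
P(z,w) = \sum_{I,J} a_{IJ}\,z^I\,\ol{w}^J, \quad\text{where}\quad
I!\,J!\,a_{IJ} = \del_z^I\del_{\ol{z}}^J\big(P(z,z)\big)\big|_{z=0} = 0.
$$
Since $Y\times Y^-$ is connected, $P$ vanishes identically. Choose $\gamma$ with $\rho(\gamma)=\tau_c$. Proposition~\ref{prop:period}(b) now gives
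$$
c^{-1,-1} = P(\gamma y,y) - P(y,y) = 0,
$$
a contradiction. So $\Sigma$ is nowhere dense. \qed

\begin{remark}
In case (1) we used neither admissibility nor Griffiths transversality, and $X$ can be any connected complex manifold.
\end{remark}

\section{A non-abelian biextension whose fibers all split}
\label{sec:example}

\begin{proposition}
\label{prop:example}
Over every smooth projective curve $X$ of genus $\ge 2$ there is a unipotent real biextension with non-abelian monodromy and $\Sigma=X$.
\end{proposition}

\begin{proof}
Let $V$ be the split real biextension whose complexification has basis $e,u,\ol{u},w,\ol{w}$, where $e$ is real and $e$, $u$, $w$ have types $(0,0)$, $(-1,0)$, $(-2,0)$. Its Hodge filtration is
$$
F^1=0,\quad F^0 = \langle e,\ol{u},\ol{w}\rangle,\quad F^{-1} = F^0\oplus\C u,\quad F^{-2}=V_\C.
$$
Give each fiber of the smooth bundle $X\times V$ this split MHS. Choose linearly independent holomorphic 1-forms $\w_1,\w_2$ on $X$ and define a real connection on the bundle by
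$$
\nabla e = \w_1\otimes u + \ol{\w}_1\otimes\ol{u},\quad
\nabla u = \w_2\otimes w,\quad \nabla w = 0.
$$
It is flat, because the $\w_j$ are closed and $\w_1\wedge\w_2=0$. It preserves $W_\bullet$ and induces the trivial connection on the graded quotients. Its $(0,1)$ part preserves each $F^p$, and its $(1,0)$ part takes $F^p$ into $F^{p-1}$. So the Hodge bundles are holomorphic and satisfy Griffiths transversality. The graded quotients are polarizable, as is every real Hodge structure, and there are no conditions at infinity. We therefore have a unipotent real biextension with $\Sigma=X$.

The monodromy of a loop $\gamma$ is $1+M_\gamma$ where, up to a common sign,
$$
M_\gamma e \equiv \Big(\int_\gamma\w_1\Big)u + \Big(\int_\gamma\ol{\w}_1\Big)\ol{u} \bmod C_\C
\quad\text{and}\quad M_\gamma u = \Big(\int_\gamma\w_2\Big)w.
$$
Consequently, $[M_\gamma,M_\delta]e = kw+\ol{k}\ol{w}$, where
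$$
k = \int_\gamma\w_2\int_\delta\w_1 - \int_\delta\w_2\int_\gamma\w_1.
$$
The classes of $\w_1$ and $\w_2$ in $H^1(X;\C)$ are linearly independent, so $k\neq 0$ for some $\gamma$ and $\delta$.
\end{proof}

\begin{remark}
\label{rem:gap}
The step of \cite{hain:periods} that fails for this example is in \S10. There the monodromy gives a non-zero morphism $\Phi_p : \Gr^W_{-2}\p\to C$, where $\p$ is the Malcev Lie algebra of $\pi_1(X,p)$. It is composed with a map whose image spans only the $(-1,-1)$ part of $\Gr^W_{-2}\p$. The argument thus requires $\Phi_p$ to be non-zero on that part. Since $\Gr^W_{-2}\p$ is spanned by the classes of commutators and of small loops about $D$, this happens exactly when (1) or (2) holds.
\end{remark}

\section{Proof of Theorem~\ref{thm:converse}}
\label{sec:converse}

Suppose that neither (1) nor (2) holds. We keep the notation of Section~\ref{sec:proof}. The first assertion is a consequence of the following lemma, whose proof is a version of the computation of the curvature of the biextension metric. (Cf.\ \cite{hain:biext,pearlstein-peters}.)

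\begin{lemma}
The function $\Psi$ is constant.
\end{lemma}

\begin{proof}
Since (2) fails, the local system extends to $\Xbar$. By condition (i) of Section~\ref{sec:local}, so does the family of Hodge filtrations. We may thus assume that $X$ is projective. Dividing $\bV$ by the real Hodge substructure of $C$ complementary to its $(-1,-1)$ part does not change $P$. So we may also assume that $C_\C=C^{-1,-1}$. Then $\G$ is abelian, since (1) fails.

Choose a real splitting $V=\R e\oplus B\oplus C$ of the weight filtration with $\e(e)=1$. Set $B^+=F^0B$ and $B^-=\ol{F^0B}$, and denote the components of $\beta\in B_\C$ in these by $\beta^\pm$. As $F^0C=0$, the space $F^0_y$ is the graph of a linear map $\C e\oplus B^+\to B^-\oplus C_\C$. That is, it is spanned by the vectors
$$
e+b(y)+a(y) \quad\text{and}\quad u+\lambda(y)u,\quad u\in B^+,
$$
where $a: Y\to C_\C$, $b : Y\to B^-$ and $\lambda : Y\to\Hom(B^+,C_\C)$ are holomorphic. Modulo $F^0_xU+\ol{F_y^0U}$ we have $\ol{b(y)}\equiv-\lambda(x)\ol{b(y)}$ and $b(x)\equiv-\ol{\lambda(y)}b(x)$. Hence
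\begin{equation}
\label{eqn:formula}
P(x,y) = a(x)-\ol{a(y)} + \lambda(x)\ol{b(y)} - \ol{\lambda(y)}b(x).
\end{equation}

Define $\beta_\gamma\in B$ and $\mu_\gamma\in\Hom(B,C)$ by $\rho(\gamma)e\equiv e+\beta_\gamma \bmod C$ and $\rho(\gamma)u=u+\mu_\gamma u$ for $u\in B$. The relation $F_{\gamma y}=\rho(\gamma)F_y$ gives
$$
b(\gamma y)=b(y)+\beta_\gamma^- \quad\text{and}\quad \lambda(\gamma y)=\lambda(y)+\mu_\gamma|_{B^+}.
$$
So $db$ and $d\lambda$ descend to holomorphic 1-forms on $X$ with periods $\beta_\gamma^-$ and $\mu_\gamma|_{B^+}$. By (\ref{eqn:formula}), the mixed second derivative of $P$ along tangent vectors $\xi$ at $x$ and $\eta$ at $y$ is
$$
\Theta(\xi,\eta) = d\lambda(\xi)\,d\ol{b}(\eta) - d\ol{\lambda}(\eta)\,db(\xi).
$$
Identify $H^{1,0}(X)$ and $H^{0,1}(X)$ with the spaces of holomorphic and anti-holomorphic 1-forms. Then
$$
\Theta\in H^{1,0}(X)\otimes H^{0,1}(X)\otimes C_\C \quad\text{and}\quad
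\ol{\Theta}\in H^{0,1}(X)\otimes H^{1,0}(X)\otimes C_\C.
$$
The value of $\Theta$ on a pair of loops $(\gamma,\delta)$ is $\mu_\gamma\beta_\delta^+-\mu_\delta\beta_\gamma^-$. That of $\Theta+\ol{\Theta}$ is therefore $\mu_\gamma\beta_\delta-\mu_\delta\beta_\gamma$. Translation by this vector is the commutator of $\rho(\gamma)$ and $\rho(\delta)$, which is trivial. So $\Theta+\ol{\Theta}=0$ in $H^1(X;\C)^{\otimes 2}\otimes C_\C$, and the Hodge decomposition of $H^1(X;\C)$ forces $\Theta=0$. Restricting to the diagonal, we obtain $\del\delbar\Psi=0$. Since $X$ is compact and connected, $\Psi$ is constant by the maximum principle.
\end{proof}

To prove the second assertion, we return to the original $\bV$ and denote the value of $\Psi$ by $\psi$. The definition of the period shows that $\ol{P(F,G)}=-P(G,F)$. In particular, $\ol{\psi}=-\psi$. Set $c=-\psi/2$. The translation $\tau_c$ commutes with $\G$, so it defines a flat automorphism of $\bV_\C$. This automorphism extends to the canonical extension and is trivial on the weight graded quotients. The filtrations $\tau_cF_y$ therefore define a unipotent real biextension with the same local system, weight filtration and graded Hodge structures as $\bV$. Applying Proposition~\ref{prop:period}(b) in each variable by means of the symmetry above, we find that
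$$
P(\tau_cF_y,\tau_cF_y) = \psi+c-\ol{c} = 0.
$$
So all of its fibers split. \qed

\end{document}
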